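\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hk}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}

\title[An Order-Uniform Uncertainty Principle]{An Order-Uniform Uncertainty Principle for\\ the Fourier-Bessel Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Sethi proved that $\|f\|_{L^2_\alpha(\R^+)}\lesssim\|f\|_{L^2_\alpha(E)}$ when $E$ is relatively dense and the Fourier-Bessel transform $\F_\alpha f$ is supported in $[R,R+1]$. Their constant is independent of $R$ but depends on the order $\alpha$. We show that it can be taken independent of $\alpha$ as well exactly when $E$ satisfies the radial form of the geometric control condition. For sets that are only relatively dense we find the sharp growth $\exp(C\sqrt{\alpha/R})$. Both estimates hold for spectra made of $N$ unit intervals and for all $\alpha>-1/2$. As a consequence, the annulus question of Green, Jaye and Mitkovski has a positive answer for radial sets and arbitrary functions, with a constant independent of the dimension. This gives exponential decay of all solutions of the damped wave equation with rough radial damping under geometric control. For sets without symmetry we obtain the annulus inequality with a polynomial loss.
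\end{abstract}

\maketitle

\section{Introduction}

All sets in this paper are Borel, and $0<\gamma\le1$, $L>0$. A set $E\subset\R^d$ satisfies the $(\gamma,L)$ \emph{geometric control condition} (GCC) if it meets every line segment of length $L$ in a set of length at least $\gamma L$. Write $A_R=\{\xi\in\R^d:R\le|\xi|\le R+1\}$. We study a question of Green, Jaye and Mitkovski \cite{GJM}.

\begin{question}\label{q}
Let $d\ge2$ and let $E\subset\R^d$ satisfy the GCC. Does
$$\|f\|_{L^2(\R^d)}\le C\|f\|_{L^2(E)}\qquad\text{whenever }\supp\widehat f\subset A_R$$
hold with a constant independent of $R$?
\end{question}

The question comes from the damped wave equation. Burq and Joly \cite{BJ} proved exponential energy decay under geometric control for uniformly continuous damping, and a positive answer would remove the continuity assumption. The inequality is known when $E$ is replaced by a neighborhood of $E$ \cite{GJM}. Its analogue on $\mathbb T^2$ is known for bounded weights in $H^{1/2}$ \cite{JS2}.

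Jaye and Sethi \cite{JS} answered Question \ref{q} for radial \emph{functions}, by means of an uncertainty principle for the Fourier-Bessel transform of order $d/2-1$. Here we answer it for radial \emph{sets} and arbitrary functions. Spherical harmonics of degree $n$ lead to the order $n+d/2-1$, so this requires an uncertainty principle that is uniform in the order.

For $\alpha>-1/2$ let $j_\alpha(x)=\Gamma(\alpha+1)(2/x)^\alpha J_\alpha(x)$, and put
$$\F_\alpha f(y)=\int_0^\infty f(x)j_\alpha(2\pi xy)\,d\mu_\alpha(x),\qquad d\mu_\alpha(x)=\frac{2\pi^{\alpha+1}}{\Gamma(\alpha+1)}x^{2\alpha+1}\,dx.$$
This transform is unitary on $L^2_\alpha(\R^+)=L^2(\mu_\alpha)$. We call $E\subset\R^+$ \emph{$(\gamma,L)$-relatively dense} if $|E\cap I|\ge\gamma L$ for all intervals $I\subset\R^+$ of length $L$. For fixed $\alpha$, relative density is equivalent to relative density with respect to $\mu_\alpha$ \cite[Proposition 2.1]{JS}. Let
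$$E_\rho=\{t\in\R:\sqrt{t^2+\rho^2}\in E\},\qquad\rho\ge0,$$
be the trace of $\{x:|x|\in E\}$ on a line at distance $\rho$ from the origin. We say that $E$ satisfies the \emph{radial $(\gamma,L)$-GCC} if $|E_\rho\cap I|\ge\gamma L$ for all $\rho\ge0$ and all intervals $I\subset\R$ of length $L$. In every dimension $d\ge2$, this is the $(\gamma,L)$-GCC for $\{x:|x|\in E\}$. Our main result is the following, where $\alpha_+=\max(\alpha,0)$.

\begin{tcolorbox}
\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\alpha>-1/2$ and $0\le R_1\le\dots\le R_N$, and let $f\in L^2_\alpha(\R^+)$ satisfy $\supp\F_\alpha f\subset\bigcup_{j=1}^N[R_j,R_j+1]$. Then
$$\|f\|_{L^2_\alpha(\R^+)}\le\exp\big((C/\gamma)^N(1+\ell)\big)\,\|f\|_{L^2_\alpha(E)}$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $E$ satisfies the radial $(\gamma,L)$-GCC, and $\ell=L$;
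\item[(b)] $E$ is $(\gamma,L)$-relatively dense, and $\ell=L+\sqrt{L\alpha_+/(R_1+1)}$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Both parts are sharp with respect to the order (Proposition \ref{sharp}). A constant independent of $\alpha$ and $R_1$ forces the radial GCC, and the square root in (b) cannot be lowered. Part (a) gives the announced answer to Question \ref{q}.

\begin{theorem}\label{radial}
Let $d\ge2$, and let $E\subset\R^d$ be a radial set satisfying the $(\gamma,L)$-GCC. If $f\in L^2(\R^d)$ and $\supp\widehat f\subset A_{R_1}\cup\dots\cup A_{R_N}$, then, with $C$ absolute,
$$\|f\|_{L^2(\R^d)}\le\exp\big((C/\gamma)^N(1+L)\big)\,\|f\|_{L^2(E)}.$$
\end{theorem}

Theorem \ref{main} belongs to the family of Paneah-Logvinenko-Sereda theorems \cite{LS,HJ}. The multi-interval version for the Fourier transform is due to Kovrizhkin \cite{K}. Ghobber and Jaming \cite{GJ} treated $\F_\alpha$ for spectra in $[0,R]$. The closest earlier result is the following.

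\begin{theorem}[Jaye and Sethi \cite{JS}]\label{old}
Let $\alpha>-1/2$ and let $E$ be $(\gamma,1)$-relatively dense. If $R$ is large enough and $\supp\F_\alpha f\subset[R,R+1]$, then $\|f\|_{L^2_\alpha(\R^+)}\le C(\alpha,\gamma)\|f\|_{L^2_\alpha(E)}$. If $\alpha-\frac12$ is a non-negative integer, the inequality holds for any $N$ disjoint unit intervals, with a constant $C(\alpha,\gamma,N)$.
\end{theorem}

According to \cite{JS2}, the radial observability estimate was found independently by Wei, Duan and Xu. Zhao and Duan \cite{ZD} have since proved a version for the Dunkl transform that is uniform in the center of the spectrum. Their constants depend on the multiplicity, which plays the role of $\alpha$.

Theorem \ref{main}(b) contains both statements of Theorem \ref{old}, and extends the second to all $\alpha>-1/2$, as conjectured in \cite{JS}. We do not claim that its dependence on $\gamma$ is optimal; for $N=1$ the bounds in \cite{K,GJ} are polynomial in $1/\gamma$. Uniformity in the order is also central to the work of Barcel\'o, Ruiz and Vega \cite{BRV} and of Carbery and Soria \cite{CS} on the Mizohata-Takeuchi problem for radial weights. Those papers bound weighted norms from above by line integrals of the weight, whereas we need a bound from below.

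We next describe the application to damped waves. Let $s>0$ and $0\le a\in L^\infty(\R^d)$, and consider
\begin{equation}\label{wave}
w_{tt}+a(x)w_t+(1-\Delta)^{s/2}w=0,\qquad\mathcal E(t)=\|(w(t),w_t(t))\|_{H^{s/2}\times L^2}.
\end{equation}
The rates below were obtained in \cite{JS} for radial solutions, for which relative density of the damping suffices. Under the GCC they hold for all solutions.

\begin{theorem}\label{damped}
Let $d\ge2$, and suppose that $a\ge a_0>0$ on a radial set satisfying the GCC. There are $C,\omega>0$ such that every solution of \eqref{wave} satisfies, for $t\ge0$,
$$\mathcal E(t)\le\begin{cases}C(1+t)^{-\frac{s}{4-2s}}\|(w(0),w_t(0))\|_{H^s\times H^{s/2}},&0<s<2,\\ Ce^{-\omega t}\mathcal E(0),&s\ge2.\end{cases}$$
\end{theorem}

We do not settle Question \ref{q} for sets without symmetry. For these we prove, in Section \ref{ext}, the inequality with a polynomial loss in $R$, and deduce polynomial energy decay.

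The proof of Theorem \ref{old} uses the large-argument expansion of $J_\alpha(x)$, which is not uniform in $\alpha$ and fails near the turning point $x=\alpha$. We use no asymptotic expansion. We lift $f$ to a wave of angular momentum $\alpha$ on a half-plane, and apply Jensen's inequality on each line parallel to the boundary. This use of harmonic measure is the classical route to the Logvinenko-Sereda theorem (see \cite{HJ}), and the idea of exploiting the GCC one line at a time comes from \cite{GJM}. On its own, the argument only sees frequencies in an arc of angle $R^{-1/2}$, and so it loses a power of $R$. The new point is that this part of the wave concentrates, in a comparable angle, around the line at distance $\alpha/(2\pi R)$ from the origin. Integrating only over that region recovers the loss exactly.

\section{Proof of Theorem \ref{main}}

In this section $C$ and the constants in $\lesssim$ are absolute. We write $\|\cdot\|$ and $\|\cdot\|_E$ for the norms of $L^2(\R^+,r\,dr)$ and $L^2(E,r\,dr)$. For $\alpha\ge-1/2$, the Hankel transform
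$$\Hk_\alpha c(r)=\int_0^\infty c(y)J_\alpha(ry)\,y\,dy$$
is a unitary involution of $L^2(\R^+,r\,dr)$. If $U(r)=r^\alpha f(r)$, then $\F_\alpha f(y)=2\pi y^{-\alpha}\Hk_\alpha U(2\pi y)$. We may therefore work with $U$ and with spectral intervals of length $2\pi$.

The main step is to show that $E$ controls the top of the spectrum, whatever lies below it.

\begin{proposition}\label{edge}
Let $\alpha>-1/2$ and $k,b>0$, and let $U=\Hk_\alpha c$ with $\supp c\subset[0,k]$. Put $\sigma=L$ in case (a) of Theorem \ref{main}, and $\sigma=L+\sqrt{L\alpha_+/k}$ in case (b). Then
$$\|c\one_{[k-b,k]}\|\le Ce^{Cb\sigma}\|U\|_E^{\beta}\,\|U\|^{1-\beta},\qquad\beta=10^{-7}\gamma.$$
\end{proposition}

We prove this through five lemmas. Normalize $\|U\|=1$, and put $\ep=\|U\|_E$ and $\kappa=\gamma/1000$. In both cases $E$ is $(\gamma,L)$-relatively dense. Since $U$ is real analytic on $(0,\infty)$, we have $0<\ep\le1$. Define
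$$W=|U|^2\big(\ep^{-2}\one_E+\one_{\R^+\setminus E}\big),\qquad\text{so that}\quad\int_0^\infty W(r)\,r\,dr\le2.$$

Write $J_\alpha(z)=z^\alpha\Lambda(z^2)$ with $\Lambda$ entire. Poisson's integral gives $|\Lambda(z^2)|\le\Lambda(0)e^{|\Im z|}$. Thus $U(r)=r^\alpha F(r^2)$, where
$$F(w)=\int_0^kc(y)\Lambda(y^2w)\,y^{\alpha+1}\,dy$$
is entire and $e^{-k|\Im z|}F(z^2)$ is bounded. For $\rho\ge0$ and $\Im\tau\ge0$, with $(\tau,\rho)\ne(0,0)$, define
$$\Psi(\tau,\rho)=e^{ik\tau}(\rho-i\tau)^\alpha F(\tau^2+\rho^2),$$
using the principal branch. For real $t$ we have $|\Psi(t,\rho)|=|U(\sqrt{t^2+\rho^2})|$. Hence, on the half-plane $\Pi=\R\times(0,\infty)$,
\begin{equation}\label{mass}
\iint_\Pi|\Psi(t,\rho)|^2\,dt\,d\rho=\pi.
\end{equation}
Let $P_p(t)=p/(\pi(t^2+p^2))$ be the Poisson kernel.

\begin{lemma}\label{jensen}
Let $\tau=t+ip$ with $p>0$, and let $\rho\ge0$. Then
\begin{equation}\label{log}
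\log\big(|\tau||\Psi(\tau,\rho)|^2\big)\le\int_\R P_p(t-x)\log\Big(|x|\,\big|U(\sqrt{x^2+\rho^2})\big|^2\Big)\,dx.
\end{equation}
If moreover $\int_{E_\rho}P_p(t-x)\,dx\ge\kappa$, then
\begin{equation}\label{two}
|\tau||\Psi(\tau,\rho)|^2\le\ep^{2\kappa}\int_\R P_p(t-x)\,|x|\,W(\sqrt{x^2+\rho^2})\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $z^2=\tau^2+\rho^2$, then
$$2(\Im z)^2=|z^2|-\Re z^2\le|\tau^2|-\Re\tau^2=2(\Im\tau)^2.$$
So $e^{ik\tau}F(\tau^2+\rho^2)$ is bounded and holomorphic in the upper half-plane. The logarithm of its modulus is therefore at most the Poisson integral of its boundary values. The functions $\log|\tau|$ and $\log|\rho-i\tau|$ equal the Poisson integrals of their boundary values. This proves \eqref{log}. For \eqref{two}, write $\log|U|^2=\log W+2\one_E\log\ep$, and use $\ep\le1$ and the concavity of the logarithm.
\end{proof}

Put $G(z)=(-iz)^{1/2}\Psi(z,0)$. By \eqref{log} and concavity, $|G(\cdot+ip)|^2\le P_p*|G|^2$. So $G$ belongs to the Hardy space $H^2$ of the upper half-plane, and
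\begin{equation}\label{hardy}
\int_\R|G(t+ip)|^2\,dt\le\int_\R|G(t)|^2\,dt=2\qquad(p>0).
\end{equation}
The next lemma is a version of the Ghobber-Jaming theorem with a constant independent of the order.

\begin{lemma}\label{low}
We have $e^{-261kL}\le2\ep^\kappa$.
\end{lemma}

\begin{proof}
Let $g(x)=e^{-ikx}G(x)$ and $u(r)=\sqrt r\,U(r)$. On each half-line, $g(x)$ is a unimodular constant times $u(|x|)$. We claim that there is $\widetilde g\in H^1(\R)$ with
\begin{equation}\label{approx}
\|g-\widetilde g\|_{L^2(\R)}\le\tfrac14\|g\|_{L^2(\R)},\qquad\|\widetilde g'\|_{L^2(\R)}\le65k\|g\|_{L^2(\R)}.
\end{equation}
The recurrence relations for $J_\alpha$ give $U'-\alpha U/r=-\Hk_{\alpha+1}(yc)$. For $\alpha\ge1/2$ they also give $U'+\alpha U/r=\Hk_{\alpha-1}(yc)$. These functions have norm at most $k$.

If $\alpha\ge1/2$, then $u'/\sqrt r=U'+U/(2r)$ is a convex combination of the two, and $u(0)=0$. So $\widetilde g=g$ works.

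If $|\alpha|<1/2$, we remove a neighborhood of the origin, as in \cite{JS}. In this range $\sqrt x\,|J_\alpha(x)|\le\sqrt{2/\pi}$ for all $x>0$ \cite[Theorem 7.31.2]{Sz}, so $|u|^2\le k$ by Cauchy-Schwarz. Let $\widetilde g=\chi g$, where $\chi=0$ for $|x|\le1/(32k)$, $\chi=1$ for $|x|\ge1/(16k)$, and $\chi$ is linear in between. Then $\int|g-\widetilde g|^2\le1/8$, which is the first bound. The second follows from $|\chi'|\le32k$ and
$$u'=\sqrt r\,(U'-\alpha U/r)+(\alpha+\tfrac12)u/r.$$

By \eqref{approx}, the part of $g$ made of the frequencies $e^{i\lambda x}$ with $|\lambda|>260k$ has at most half the norm of $g$. Hence at least three quarters of $\int|G|^2$ comes from frequencies in $[0,261k]$, and
$$\int_\R|G(t+iL)|^2\,dt\ge\tfrac32e^{-522kL}.$$
On the other hand, $\int_{E_0}P_L(t-x)\,dx\ge\gamma LP_L(L)\ge\kappa$ for every $t$. So \eqref{two} with $\rho=0$ bounds the same integral by $4\ep^{2\kappa}$.
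\end{proof}

If $\sigma k<2\sigma b+3$, then Lemma \ref{low} gives $1\le Ce^{522b\sigma}\ep^\kappa$, and Proposition \ref{edge} follows. We therefore assume
\begin{equation}\label{high}
\sigma k\ge2\sigma b+3.
\end{equation}
From now on $\tau=t+i\sigma$. Put $h=(\sigma k)^{-1/2}$ and $\rho_0=\alpha/k$, and for $\delta>0$ let
$$\Omega_\delta=\{(t,\rho)\in\Pi:|\rho-\rho_0|\le\delta|\tau|+\delta^2\rho\}.$$
We first show that $\Psi(\tau,\rho)$ detects the top of the spectrum, and that it concentrates on $\Omega_\delta$ once $\delta$ is large compared with $h$.

\begin{lemma}\label{model}
There is $V\in L^2(\R^2)$ such that, for every $\delta\ge h$,
\begin{align}
\iint_\Pi|e^{-ikt}\Psi(\tau,\rho)-V(t,\rho)|^2\,dt\,d\rho&\le\pi e^{-\sigma k},\label{V1}\\
\iint_\Pi|V|^2\,dt\,d\rho&\gtrsim h\,e^{-2\sigma b}\|c\one_{[k-b,k]}\|^2,\label{V2}\\
\iint_{\Pi\setminus\Omega_\delta}|V|^2\,dt\,d\rho&\lesssim h^3\delta^{-2}.\label{V3}
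\end{align}
\end{lemma}

\begin{proof}
We start from a form of Schl\"afli's integral (compare \cite[\S6.2]{Wa}). For $y,\rho>0$ and $\Im z\ge0$,
\begin{multline}\label{schlafli}
y^\alpha(\rho-iz)^\alpha\Lambda\big(y^2(z^2+\rho^2)\big)=\frac1{2\pi}\int_{-\pi}^\pi e^{iy(\rho\sin\varphi-z\cos\varphi)-i\alpha\varphi}\,d\varphi\\
-\frac{\sin\pi\alpha}{\pi}\int_0^\infty e^{-y\rho\sinh u+iyz\cosh u-\alpha u}\,du.
\end{multline}
To check it, let $A=y(\rho-iz)/2$ and $B=y(\rho+iz)/2$. Since $\Re A>0$, Hankel's formula for $1/\Gamma$ shows that the left side is
$$\sum_{n\ge0}\frac{(-B)^nA^{\alpha+n}}{n!\,\Gamma(\alpha+n+1)}=\frac1{2\pi i}\int e^{A\zeta-B/\zeta}\zeta^{-\alpha-1}\,d\zeta.$$
The contour runs from $-\infty$ to $-1$, once counterclockwise around the unit circle, and back to $-\infty$. The circle gives the first term of \eqref{schlafli}, and the two rays give the second.

Now integrate \eqref{schlafli} against $c(y)y\,dy$. This converges absolutely, because $\int_0^\infty e^{-y\rho\sinh u+u/2}\,du\lesssim1+(y\rho)^{-1/2}$. We obtain
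$$\Psi(z,\rho)=\int e^{iz(k-\xi)}\,dm_\rho(\xi)$$
for a finite complex measure $m_\rho$ on $(-\infty,k]$. The second term of \eqref{schlafli} contributes only to $\xi<0$. In the coordinates $(\xi,\eta)=(y\cos\varphi,y\sin\varphi)$, the density of $m_\rho$ on $\xi>0$ is therefore
$$\frac1{2\pi}\int_\R c(y)e^{-i\alpha\varphi}e^{i\rho\eta}\,d\eta.$$
Let $Tv(t,\rho)=\frac1{2\pi}\iint v(\xi,\eta)e^{i(\rho\eta-t\xi)}\,d\xi\,d\eta$, which is unitary on $L^2(\R^2)$. Set
$$M(\xi)=\big(e^{-\sigma(k-\xi)}-e^{-\sigma k/2}\big)_+,\qquad v=M(\xi)c(y)e^{-i\alpha\varphi},\qquad V=Tv.$$
The function $v$ vanishes unless $k/2<\xi\le y\le k$, and in that region $|\varphi|\le\pi/3$.

\emph{Proof of \eqref{V1}.} Fix $\rho$ with $\Psi(\cdot,\rho)\in L^2(\R)$. The functions $e^{-ikt}\Psi(\tau,\rho)$ and $V(t,\rho)$ arise from $e^{-ikt}\Psi(t,\rho)$ through the Fourier multipliers $e^{-\sigma(k-\xi)}$ and $M(\xi)$. These differ by at most $e^{-\sigma k/2}$. Apply Plancherel's theorem and \eqref{mass}.

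\emph{Proof of \eqref{V2}.} We first show that a fixed share of $V$ lies in $\Pi$. Let $Q$ be the orthogonal projection of $L^2(\R,d\eta)$ onto the Hardy space of the lower half-plane. This space consists of the $g$ for which $\int g(\eta)e^{i\rho\eta}\,d\eta$ vanishes for $\rho<0$. By Plancherel's theorem,
$$\iint_\Pi|V|^2=\int\|Qv(\xi,\cdot)\|_2^2\,d\xi.$$
Fix $\xi>k/2$ and an integer $n\ge0$ with $|\alpha-n|\le1/2$. Put $g_\pm(\eta)=c(y)e^{\mp in\varphi}$. Then
$$g_-(\eta)=g_+(-\eta),\qquad g_+=\Big(\frac{\xi-i\eta}{\xi+i\eta}\Big)^ng_-.$$
The factor in the second identity is inner in the lower half-plane, so multiplication by it preserves the range of $Q$. The reflection $\eta\mapsto-\eta$ exchanges $Q$ and $1-Q$. Hence
$$\|(1-Q)g_+\|_2\le\|(1-Q)g_-\|_2=\|Qg_+\|_2,$$
and so $\|Qg_+\|_2\ge\|g_+\|_2/\sqrt2$. Since $|e^{-i\alpha\varphi}-e^{-in\varphi}|\le\pi/6$ on the support of $v$,
$$\|Qv(\xi,\cdot)\|_2\ge\Big(\frac1{\sqrt2}-\frac\pi6\Big)\|v(\xi,\cdot)\|_2\ge\frac16\|v(\xi,\cdot)\|_2.$$

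It remains to bound $\iint|v|^2$ from below. If $k-b\le y\le k$ and $|\varphi|\le h$, then $\sigma(k-\xi)\le\sigma b+1/2$. By \eqref{high}, it follows that $M(\xi)\ge e^{-\sigma b}(e^{-1/2}-e^{-3/2})$. Integrating in polar coordinates gives \eqref{V2}.

\emph{Proof of \eqref{V3}.} The field $\partial_\varphi=\xi\partial_\eta-\eta\partial_\xi$ annihilates $c(y)$, and $M(\xi)e^{-i\alpha\varphi}$ is locally Lipschitz. So, in the sense of distributions,
$$\partial_\eta(\xi v)-\partial_\xi(\eta v)=-i\alpha v-\eta M'(\xi)c(y)e^{-i\alpha\varphi}.$$
Applying $T$ and rearranging, we get
$$(k\rho-\alpha)V=\rho\,T\big((k-\xi)v\big)-t\,T(\eta v)-i\,T\big(\eta M'ce^{-i\alpha\varphi}\big).$$
Put $q=\sigma(k-\xi)$. In the region $k/2<\xi\le y\le k$ we have
$$k-\xi=kh^2q,\quad|\eta|\le kh\sqrt{2q},\quad M\le e^{-q},\quad|M'|\le\sigma e^{-q},$$
and also $q\ge\sigma k(1-\cos\varphi)\ge\varphi^2/(3h^2)$. Dividing by $k$, we conclude that
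$$(\rho-\rho_0)V=h^2\rho\,V_1+ht\,V_2+h\sigma\,V_3,$$
where each $V_j$ satisfies
$$\iint_{\R^2}|V_j|^2\le\iint_{\xi>k/2}(1+q)^2e^{-2q}|c(y)|^2\,d\xi\,d\eta\lesssim\int_\R e^{-\varphi^2/(3h^2)}\,d\varphi\lesssim h.$$
Since $\delta\ge h$, we have $|V|\le(h/\delta)(|V_1|+|V_2|+|V_3|)$ on $\Pi\setminus\Omega_\delta$. This proves \eqref{V3}.
\end{proof}

The next lemma supplies the gain that offsets the factor $h$ in \eqref{V2}.

\begin{lemma}\label{angle}
For every $\delta>0$,
$$\iint_{\Omega_\delta}\frac1{|\tau|}\int_\R P_\sigma(t-x)\,|x|\,W(\sqrt{x^2+\rho^2})\,dx\,dt\,d\rho\lesssim\delta.$$
\end{lemma}

\begin{proof}
By symmetry we may restrict to $x>0$. Substitute $r=\sqrt{x^2+\rho^2}$, so that $x\,dx=r\,dr$. Since $\int W(r)r\,dr\le2$, it is enough to prove that for each fixed $r>0$,
\begin{equation}\label{kernel}
\int_0^r\int_\R\one_{\Omega_\delta}(t,\rho)\frac{P_\sigma(t-x)}{|\tau|}\,dt\,d\rho\lesssim\delta,\qquad x=\sqrt{r^2-\rho^2}.
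\end{equation}
Let $X=\sqrt{x^2+\sigma^2}\le x+\sigma$. A point of $\Omega_\delta$ with $\rho<r$ has $|\rho-\rho_0|\le2\max(\delta|\tau|,\delta^2r)$. It therefore satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $|\tau|\ge2X$ and $|\rho-\rho_0|\le2\delta|\tau|$;
\item[(ii)] $|\rho-\rho_0|\le8\delta\sigma$;
\item[(iii)] $|\rho-\rho_0|\le8\delta x+4\delta^2r$.
\end{enumerate}
In case (i) we have $|\tau-x|\ge|\tau|/2$, so $P_\sigma(t-x)\le4P_\sigma(t)$. Integrating first in $\rho$, we see that these points contribute at most $16\delta$ to \eqref{kernel}.

In the other two cases we integrate first in $t$. Cauchy-Schwarz and $P_\sigma*P_\sigma=P_{2\sigma}$ give
$$\int_\R\frac{P_\sigma(t-x)}{|\tau|}\,dt\le\Big(\frac\pi\sigma P_{2\sigma}(x)\Big)^{1/2}\le\frac{\sqrt2}{X}.$$
As $X\ge\sigma$, case (ii) contributes $O(\delta)$.

In case (iii) write $\rho=r\cos\theta$ with $0<\theta<\pi/2$. Then $|d\rho|/X\le d\theta$, and $|\cos\theta-\rho_0/r|\le8\delta\theta+4\delta^2$. If $\theta_1<\theta_2$ both satisfy this inequality and $\theta_2\ge\delta$, then
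$$\frac{\theta_2(\theta_2-\theta_1)}{\pi}\le\cos\theta_1-\cos\theta_2\le24\delta\theta_2.$$
So these angles form a set of measure $O(\delta)$, which proves \eqref{kernel}.
\end{proof}

We now determine where \eqref{two} applies. This is the only step at which cases (a) and (b) differ.

\begin{lemma}\label{good}
There is a set $\Sigma\subset\Pi$ such that
$$\int_{E_\rho}P_\sigma(t-x)\,dx\ge\kappa\quad\text{for }(t,\rho)\in\Sigma,\qquad\iint_{\Pi\setminus\Sigma}|\Psi(\tau,\rho)|^2\,dt\,d\rho\le e^{-\sigma k}.$$
\end{lemma}

\begin{proof}
In case (a) take $\Sigma=\Pi$. The first integral is at least $\gamma LP_L(L)\ge\kappa$.

In case (b) take $\Sigma=\{(t,\rho)\in\Pi:\rho\le8\sigma|\tau|/L\}$. Let $(t,\rho)\in\Sigma$, and assume by symmetry that $t\ge0$. Put $x_0=t+\sigma\ge|\tau|$, $I=[x_0,x_0+9\sigma]$ and $r(x)=\sqrt{x^2+\rho^2}$. Since $\rho/x_0\le8\sigma/L$ and $\sigma\ge L$,
$$\frac{L}{9\sigma}\le r'(x_0)\le r'(x)\le10r'(x_0)\qquad(x\in I).$$
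Thus $r(I)$ has length at least $L$, and $E$ fills a proportion at least $\gamma/2$ of it. Consequently $|E_\rho\cap I|\ge\gamma|I|/20$. On $I$ we have $P_\sigma(t-x)\ge1/(101\pi\sigma)$. So the first integral is at least $9\gamma/(2020\pi)\ge\kappa$.

Now let $(t,\rho)\in\Pi\setminus\Sigma$ with $t\ne0$. The choice of $\sigma$ gives $\rho>8|\tau|$ and $\rho>8\alpha_+/k$. Let $z$ be the square root of $\tau^2+\rho^2$ in the upper half-plane. Then $\rho/2\le|\Re z|\le|z|\le2\rho$, and $\Im z=|t|\sigma/|\Re z|\le\sigma/4$. Moreover,
$$1\le\frac{|\rho-i\tau|^2}{|z|^2}=\frac{|\rho-i\tau|}{|\rho+i\tau|}\le\frac{\rho+\sigma}{\rho-\sigma}\le e^{3\sigma/\rho}.$$
Both $\Psi(\tau,\rho)$ and $\Psi(z,0)$ are multiples of $F(z^2)$. Comparing the factors gives
$$|\Psi(\tau,\rho)|^2\le e^{-2k\sigma+2k\Im z+3\alpha_+\sigma/\rho}\,|\Psi(z,0)|^2\le e^{-\sigma k}\frac{|G(z)|^2}{|z|}.$$
The map $(t,\rho)\mapsto z^2=t^2-\sigma^2+\rho^2+2it\sigma$ is injective on $\Pi$, and its Jacobian has modulus $4\sigma\rho$. Hence $dt\,d\rho=|z|^2(\sigma\rho)^{-1}dA(z)$, where $dA$ is area measure. By \eqref{hardy},
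\[
\iint_{\Pi\setminus\Sigma}|\Psi(\tau,\rho)|^2\,dt\,d\rho\le\frac{2e^{-\sigma k}}{\sigma}\iint_{0<\Im z\le\sigma/4}|G|^2\,dA\le e^{-\sigma k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}]
Take $\delta=h\ep^{-\kappa/2}\ge h$. By Lemmas \ref{model} and \ref{good},
$$he^{-2\sigma b}\|c\one_{[k-b,k]}\|^2\lesssim h\ep^\kappa+e^{-\sigma k}+\iint_{\Omega_\delta\cap\Sigma}|\Psi(\tau,\rho)|^2\,dt\,d\rho.$$
By \eqref{two} and Lemma \ref{angle}, the last integral is $\lesssim\delta\ep^{2\kappa}\le h\ep^\kappa$. By Lemma \ref{low} and $\sigma\ge L$,
$$e^{-\sigma k}\le he^{-\sigma k/2}\le2h\ep^{\kappa/522}.$$
The factor $h$ cancels, and we obtain $\|c\one_{[k-b,k]}\|\lesssim e^{\sigma b}\ep^{\kappa/1044}\le e^{\sigma b}\ep^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We remove the intervals one at a time, starting from the top. Let $b=2\pi$ and $k_j=2\pi(R_j+1)$. Let $U=\Hk_\alpha c$ with $\|U\|=1$ and $\supp c\subset\bigcup_j[k_j-b,k_j]$. Put $U_0=0$, $U_j=\Hk_\alpha(c\one_{[0,k_j]})$ for $j\ge1$, and
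$$e_j=\|U\|_E+\|U-U_j\|.$$
Then $\|U_j\|\le1$ and $\|U_j\|_E\le e_j\le2$. Also $e_0\ge1$ and $e_N=\|U\|_E$.

The spectrum of $U_j-U_{j-1}$ lies in $[k_j-b,k_j]$. Apply Proposition \ref{edge} to $U_j$ with $k=k_j$, for which $\sigma\le\ell$. This gives $\|U_j-U_{j-1}\|\le Ae_j^\beta$ with $A=Ce^{C\ell}$. Hence
$$e_{j-1}\le e_j+Ae_j^\beta\le(A+2)e_j^\beta.$$
Since $\beta\le1/2$, iteration yields $1\le(A+2)^2\|U\|_E^{\beta^N}$. Therefore
\[
\|U\|_E^{-1}\le\exp\big(2\beta^{-N}\log(A+2)\big)\le\exp\big((C/\gamma)^N(1+\ell)\big).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{radial} and \ref{damped}}

\begin{proof}[Proof of Theorem \ref{radial}]
Expand $f(x)=\sum_{n,l}f_{n,l}(|x|)Y_{n,l}(x)$. Here the $Y_{n,l}$ are homogeneous harmonic polynomials of degree $n$ whose restrictions form an orthonormal basis of $L^2(S^{d-1})$. By Bochner's identity \cite[Chapter IV, Theorem 3.10]{SW},
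$$\widehat f(\xi)=\sum_{n,l}i^{-n}\,\F_{n+d/2-1}f_{n,l}(|\xi|)\,Y_{n,l}(\xi).$$
So each $\F_{n+d/2-1}f_{n,l}$ is supported in $\bigcup_j[R_j,R_j+1]$. Since $E$ is radial, the terms in the expansion of $f$ are orthogonal in $L^2(E)$ as well as in $L^2(\R^d)$. Apply Theorem \ref{main}(a) to each $f_{n,l}$ and sum the squares.
\end{proof}

The same expansion in the plane shows that Theorem \ref{main} is sharp. Let $K(E,\alpha,R)$ be the best constant in $\|f\|_{L^2_\alpha(\R^+)}\le K\|f\|_{L^2_\alpha(E)}$ for $\supp\F_\alpha f\subset[R,R+1]$. For $\rho\ge0$, let $K_\rho(E)$ be the upper limit of $K(E,n,R)$ as $R\to\infty$ and $n/(2\pi R)\to\rho$, with $n\ge0$ an integer.

\begin{proposition}\label{sharp}
\textup{(a)} If $\sup_{\alpha,R}K(E,\alpha,R)<\infty$, then $E$ satisfies the radial GCC for some $\gamma$ and $L$.

\textup{(b)} For $\rho\ge1$, the set $E=\R^+\setminus[\rho,\rho+\frac12]$ is $(\frac12,1)$-relatively dense, and $K_\rho(E)\ge(\pi/2)^{\lfloor\sqrt\rho\rfloor}$.
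\end{proposition}

For the set in (b), Theorem \ref{main}(b) gives the matching bound $K_\rho(E)\le e^{C\sqrt\rho}$.

\begin{proof}
We claim that if $K_\rho(E)<\infty$, then
\begin{equation}\label{line}
\|\phi\|_{L^2(\R)}\le K_\rho(E)\|\phi\|_{L^2(E_\rho)}\qquad\text{whenever }\supp\widehat\phi\subset[\tfrac14,\tfrac34].
\end{equation}
We use the standard wave packets that show the necessity of the GCC (see \cite{GJM}). By density we may take $\phi$ Schwartz. Fix a Schwartz function $\psi$ with $\|\psi\|_2=1$ and $\supp\widehat\psi\subset[-\frac12,\frac12]$. The function
$$f_R(x_1,x_2)=e^{2\pi iRx_1}\phi(x_1)\,R^{1/4}\psi\big(\sqrt R(x_2-\rho)\big)$$
has spectrum in $A_R$, and $\|(x_1\partial_2-x_2\partial_1+2\pi iR\rho)f_R\|_2=O(\sqrt R)$. Up to an error $O(R^{-1/4})$ in $L^2$, it therefore consists of angular modes $e^{in\theta}$ with $|n+2\pi R\rho|\le R^{3/4}$. The $n$th mode corresponds to the order $|n|$. Arguing as for Theorem \ref{radial}, we get
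$$\|\phi\|_2^2\le(K_\rho(E)^2+o(1))\int_\R|\psi(u)|^2\,\Phi(\rho+u/\sqrt R)\,du+o(1),\qquad\Phi(p)=\int_{E_{|p|}}|\phi|^2.$$
The images of $|\phi|^2dt$ under $t\mapsto\sqrt{t^2+p^2}$ all have the same mass, and their densities converge almost everywhere when $p$ converges. So $\Phi$ is continuous by Scheff\'e's lemma, and \eqref{line} follows.

For (a), let $K$ be the supremum, and apply \eqref{line} to the translates of one $\phi$ with $\|\phi\|_2=1$. For every $\rho\ge0$ and every interval $I$ of length $L$,
$$K^{-2}\le\|\phi\|_\infty^2|E_\rho\cap I|+\int_{|t|>L/2}|\phi|^2.$$
It remains to choose $L$ so that the last term is at most $K^{-2}/2$.

For (b), let $m=\lfloor\sqrt\rho\rfloor$, so that $E_\rho$ misses $[-m,m]$. Take
$$\phi(t)=e^{i\pi t}\Big(\frac{\sin(\pi t/2m)}{\pi t/2m}\Big)^m.$$
Its spectrum lies in $[\frac14,\frac34]$, so $\|\phi\|_2^2\ge2|\phi(0)|^2=2$. Also $\int_{|t|\ge m}|\phi|^2\le2(2/\pi)^{2m}$. Now use \eqref{line}.
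\end{proof}

We pass from annulus estimates to resolvent estimates as in \cite{Gr,GJM}, and include the short argument. Let $B=(1-\Delta)^{s/4}$. In the variables $(Bw,w_t)\in L^2\times L^2$, equation \eqref{wave} defines a contraction semigroup. Its generator is $\mathcal A(u,v)=(Bv,-Bu-av)$, with domain $H^{s/2}\times H^{s/2}$. Implied constants may now depend on $d$, $s$, $a$ and $E$.

\begin{lemma}\label{resolvent}
Suppose that $a\ge a_0>0$ on $E\subset\R^d$. Let $m\ge0$, and suppose that $\|f\|_2\lesssim(1+R)^m\|f\|_{L^2(E)}$ whenever $R\ge0$ and $\supp\widehat f\subset A_R$. Then $i\R$ lies in the resolvent set of $\mathcal A$, and
$$\|(\mathcal A-i\lambda)^{-1}\|\lesssim(1+|\lambda|)^\mu,\qquad\mu=4m/s+(4/s-2)_+.$$
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\lambda\ge0$. Let $(\mathcal A-i\lambda)(u,v)=(p,q)$. Put $X=\|(u,v)\|_2$, $Y=\|(p,q)\|_2$ and $D=Y+\sqrt{XY}$. Taking the real part of the inner product with $(u,v)$ gives $\int a|v|^2\le XY$. Thus $\|av\|_2+\|v\|_{L^2(E)}\lesssim D$. The functions $z_\pm=u\pm iv$ satisfy
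$$(B\pm\lambda)z_\pm=-av-q\pm ip.$$
As $B\ge1$, we get $\|z_+\|_2\lesssim D$. Since $z_-=z_+-2iv$, we also get $\|z_-\|_{L^2(E)}\lesssim D$.

Let $\nu=c_s(1+\lambda)^{-(2/s-1)_+}$, and let $z_0$ be the spectral projection of $z_-$ onto $\{|B-\lambda|\le\nu\}$. Then $\|z_--z_0\|_2\lesssim D/\nu$. If $c_s>0$ is small enough, the spectrum of $z_0$ lies in one annulus $A_R$ with $R\lesssim(1+\lambda)^{2/s}$. Applying the hypothesis to $z_0$ gives $X\lesssim(1+\lambda)^{\mu/2}D$, and hence $X\lesssim(1+\lambda)^\mu Y$.

So $i\lambda$ is not an approximate eigenvalue. The open right half-plane lies in the resolvent set, and boundary points of the spectrum are approximate eigenvalues. Therefore $i\lambda$ lies in the resolvent set, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{damped}]
Consider a contraction semigroup on a Hilbert space whose generator satisfies the conclusion of Lemma \ref{resolvent}. If $\mu=0$, then $\|e^{t\mathcal A}\|\le Ce^{-\omega t}$ by the Gearhart-Pr\"uss theorem \cite{Ge,Pr}. If $\mu>0$, then $\|e^{t\mathcal A}\mathcal A^{-1}\|\le C(1+t)^{-1/\mu}$ by the Borichev-Tomilov theorem \cite{BT}. By Theorem \ref{radial} we may take $m=0$. Then $\mu=(4/s-2)_+$, which gives the stated rates.
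\end{proof}

\section{An Extension to Sets Without Symmetry}\label{ext}

For a general set satisfying the GCC, the Logvinenko-Sereda theorem gives the inequality of Question \ref{q} with the constant $e^{C(1+R)}$. The argument of Lemma \ref{jensen} alone reduces this to a power of $R$.

\begin{theorem}\label{general}
Let $d\ge2$, let $E\subset\R^d$ satisfy the $(\gamma,L)$-GCC, and let $0<\gamma'<\gamma$. If $f\in L^2(\R^d)$ and $\supp\widehat f\subset A_R$, then
$$\|f\|_{L^2(\R^d)}\le C(d,\gamma,\gamma',L)\,(1+R)^{\frac{d-1}{4\gamma'}}\|f\|_{L^2(E)}.$$
If $s=2$ and $a\ge a_0>0$ on $E$, then the solutions of \eqref{wave} satisfy
$$\mathcal E(t)\le C(1+t)^{-\frac{2\gamma'}{d-1}}\|(w(0),w_t(0))\|_{H^2\times H^1}.$$
\end{theorem}

\begin{proof}
Let $\|f\|_2=1$, $\ep=\|f\|_{L^2(E)}\in(0,1]$ and $W=|f|^2(\ep^{-2}\one_E+\one_{\R^d\setminus E})$. Choose $\sigma$ so large that $\gamma\int_{|t|\ge L}P_\sigma\ge\gamma'$. For $x\in\R^d$ and $e\in S^{d-1}$, cutting the line $x+\R e$ into segments of length $L$ gives
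$$\int_\R\one_E(x+te)P_\sigma(t)\,dt\ge2\gamma L\sum_{j\ge1}P_\sigma(jL)\ge\gamma'.$$
The function $z\mapsto e^{2\pi i(R+1)z}f(x+ze)$ is bounded and holomorphic in the upper half-plane. As in Lemma \ref{jensen},
$$e^{-4\pi(R+1)\sigma}|f(x+i\sigma e)|^2\le\ep^{2\gamma'}\int_\R P_\sigma(t)W(x+te)\,dt.$$
Integrating in $x$ and using Plancherel's theorem, we obtain
$$\int_{A_R}|\widehat f(\xi)|^2e^{-4\pi\sigma(R+1+\xi\cdot e)}\,d\xi\le2\ep^{2\gamma'}.$$
If $\xi\in A_R$ and $e$ makes an angle at most $(1+R)^{-1/2}$ with $-\xi$, then $R+1+\xi\cdot e\le3/2$. Averaging over $e$ therefore gives $(1+R)^{-(d-1)/2}\le C(d,\sigma)\ep^{2\gamma'}$, which is the first claim. The second follows from Lemma \ref{resolvent} with $m=(d-1)/(4\gamma')$ and the Borichev-Tomilov theorem.
\end{proof}

\end{document}
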